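\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\TGr}{\mathcal{TG}r}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\title[Rigidity of even Artin groups by elimination]{A short proof of a rigidity theorem for even Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first two quotients of the lower central series of a group $G$ form a Lie $\Z$-algebra $\TGr(G)$.
Blasco-Garc\'ia and Paris proved that this algebra determines the presentation of an even Artin group among those whose relations $(st)^h=(ts)^h$ all have $h\in\{c,d,d^2,\dots\}$, where $c\ge1$ and $d\ge2$ are fixed coprime integers.
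We give a short and elementary proof.
Modulo a prime power, we list the orders of the brackets of the elements of a basis, and we show by Gaussian elimination that the lexicographically least list comes from the standard generators.
It follows that, for every even Artin group $G$ and every prime $p$, the algebra $\TGr(G)$ determines the $p$-part of the Coxeter matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An \emph{even Coxeter matrix} over a finite set $S$ is a symmetric matrix $M=(m_{s,t})_{s,t\in S}$ whose diagonal entries are $1$ and whose other entries belong to $\{2,4,6,\dots\}\cup\{\infty\}$.
For $s\ne t$ we write $h_{s,t}=m_{s,t}/2$ if $m_{s,t}$ is finite, and $h_{s,t}=0$ otherwise.
The \emph{even Artin group} of $M$ is
\[
A[M]=\langle S\mid (st)^{h_{s,t}}=(ts)^{h_{s,t}}\text{ for } s\ne t\rangle\,.
\]
Two matrices are \emph{isomorphic} if some bijection between their index sets carries one to the other.
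A family of Artin groups is \emph{rigid} if isomorphic groups in the family always have isomorphic matrices.

Rigidity holds for right-angled Artin groups, that is, when all off-diagonal entries are $2$ or $\infty$ (see Droms \cite{Droms}, which relies on Kim--Makar-Limanov--Neggers--Roush \cite{KMNR}).
Blasco-Garc\'ia--Paris \cite{BP} conjectured that it holds for all even Artin groups, and they proved the following case.
For coprime integers $c\ge1$ and $d\ge2$, let $\EE(c,d)$ consist of the matrices with off-diagonal entries in $\{2c,\infty\}\cup\{2d^r\mid r\ge1\}$.
Let $\TGr(G)$ be the Lie algebra formed by the first two lower central quotients of a group $G$.
Then any $M,N\in\EE(c,d)$ such that $\TGr(A[M])\simeq\TGr(A[N])$ are isomorphic \cite[Theorems 2.1 and 5.12]{BP}.
The purpose of this paper is to give a short proof of that theorem.

The proof in \cite{BP} introduces a quasi-order on $S$, matches its equivalence classes in the right-angled case through a study of centralizers, and reaches $\EE(c,d)$ by several inductions on the exponent of $d$.
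Other arguments are available for Lie algebras or bilinear maps defined by unlabelled graphs over a field, which is the right-angled situation.
Mainkar \cite{Mainkar} uses the conjugacy of maximal tori in algebraic groups.
He--Qiao \cite{HQ} and Flores--Kahrobaei--Koberda--Le Coz \cite{FKKL} regroup the terms of a determinant along blocks of rank one.
For even labels, Escart\'in Ferrer--Leoni--Mart\'inez P\'erez \cite{ELM} recently deduced from \cite{BP} that isomorphic Artin groups have defining graphs with isomorphic $p$-parts, provided that these $p$-parts are of FC type (they also allow odd labels).

Our argument treats all labels at once and needs only row reduction and counting.
We reduce $\TGr(A[M])$ modulo a large power of a prime $p$, and we attach to each ordered basis of the degree one part the word that lists the orders of the brackets of its elements.
The least of these words in the lexicographic order is an invariant of the Lie algebra.
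Row reduction shows that it is attained by some ordering of the standard generators, so it spells out the $p$-part of $M$.

The ingredients are classical.
Leading terms in an exterior power are the basic tool of algebraic shifting (see Kalai \cite{Kalai} and Scott--Wilmer \cite{SW}), and a lexicographically extreme adjacency matrix is a standard canonical form for a graph (see Babai--Luks \cite{BL}).
The nearest precedent we know is \cite{FKKL}, where a graph is recovered from a basis with the fewest nonzero cup products, as a consequence of the determinant argument mentioned above.
The point of the present paper is that, with the lexicographic order, the minimality of the standard basis takes only a few lines.

In Section \ref{sec2} we compute $\TGr(A[M])$ (see Theorem \ref{thm2_1}).
In Section \ref{sec3} we show that it determines the $p$-parts of any even Coxeter matrix $M$ (see Theorem \ref{thm3_1}), and we deduce the theorem of Blasco-Garc\'ia--Paris (see Corollary \ref{corl3_2}).
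No result from the papers above is used in these proofs.
Section \ref{sec4}, which is not needed for rigidity, gives a converse to Theorem \ref{thm3_1} for matrices with finite entries.

\section{The truncated Lie algebra}\label{sec2}

For a group $G$ we write $[x,y]=x^{-1}y^{-1}xy$, $\gamma_2G=[G,G]$ and $\gamma_3G=[G,\gamma_2G]$.
The commutator induces an alternating bilinear map from $G/\gamma_2G\times G/\gamma_2G$ to $\gamma_2G/\gamma_3G$ whose values generate the target (see Magnus--Karrass--Solitar \cite[Chapter 5]{MKS}).
This map is the bracket of the Lie $\Z$-algebra
\[
\TGr(G)=G/\gamma_2G\oplus\gamma_2G/\gamma_3G\,,
\]
in which the second summand is central.

Let $M$ be an even Coxeter matrix over $S$.
We write $L[M]=\TGr(A[M])$, we call its two summands $L_1$ and $L_2$, and we denote by $u_s\in L_1$ the class of $s\in S$.
Since $L_2$ is the derived algebra of $L[M]$ and $L_1\simeq L[M]/L_2$, every isomorphism of such Lie algebras, graded or not, induces an isomorphism of the bilinear maps $L_1\times L_1\to L_2$.

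The next statement is \cite[Theorem 2.1]{BP}.
We prove it with the usual Heisenberg quotients.

\begin{thm}\label{thm2_1}
The group $L_1$ is free abelian with basis $\{u_s\mid s\in S\}$.
The group $L_2$ is the direct sum, over the two-element subsets $\{s,t\}$ of $S$, of the cyclic groups $\langle[u_s,u_t]\rangle\simeq\Z/h_{s,t}\Z$.
\end{thm}

\begin{proof}
The defining relations hold in every abelian group, which gives the first assertion.
By bilinearity, the $[u_s,u_t]$ generate $L_2$.
Whenever $[x,y]$ is central, the equality $xy=yx[x,y]$ gives
\begin{equation}\label{eq2_1}
(xy)^h=(yx)^h[x,y]^h\,.
\end{equation}
Applying this in $A[M]/\gamma_3A[M]$ we get $h_{s,t}[u_s,u_t]=0$.

Now fix $s\ne t$, and let $H$ be the group of upper unitriangular $3\times3$ matrices over $\Z/h_{s,t}\Z$.
Send $s$ to $1+E_{12}$, $t$ to $1+E_{23}$, and the other generators to $1$.
The commutator of these two matrices is the central element $1+E_{13}$, so the relation between $s$ and $t$ is respected, by \eqref{eq2_1}.
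Every other relation is respected because one of its two letters is sent to $1$.
As $\gamma_3H=1$, we obtain a homomorphism $L_2\to\gamma_2H\simeq\Z/h_{s,t}\Z$ which sends $[u_s,u_t]$ to $1$ and kills the brackets of all the other pairs.
These homomorphisms show that the sum is direct and that its summands are as stated.
\end{proof}

\section{Least words and rigidity}\label{sec3}

Let $p$ be a prime.
The \emph{$p$-part} of an even Coxeter matrix $M$ is the matrix $M_p$ obtained by replacing each finite off-diagonal entry $2h$ with $2p^{\nu_p(h)}$, where $\nu_p$ is the $p$-adic valuation.
Infinite entries are unchanged.

\begin{thm}\label{thm3_1}
Let $M$ and $N$ be even Coxeter matrices with $L[M]\simeq L[N]$.
Then $M_p\simeq N_p$ for every prime $p$.
\end{thm}

\begin{corl}[Blasco-Garc\'ia--Paris \cite{BP}]\label{corl3_2}
Let $c\ge1$ and $d\ge2$ be coprime integers, and let $M,N\in\EE(c,d)$.
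If $\TGr(A[M])\simeq\TGr(A[N])$, then $M\simeq N$.
In particular, the family $\{A[M]\mid M\in\EE(c,d)\}$ is rigid.
\end{corl}

\begin{proof}
Choose a prime $p$ dividing $d$.
The integers $c,d,d^2,\dots$ have the pairwise distinct valuations $0,\nu_p(d),2\nu_p(d),\dots$, so any isomorphism from $M_p$ to $N_p$ is also an isomorphism from $M$ to $N$.
The last assertion follows because isomorphic groups have isomorphic Lie algebras.
\end{proof}

To prove Theorem \ref{thm3_1}, we fix an even Coxeter matrix $M$ over a set $S$ with $n$ elements, and a power $q>1$ of $p$.
Put $V=L_1/qL_1$ and $W=L_2/qL_2$, and keep the notation $u_s$ and $[\cdot,\cdot]$ in these quotients.
By Theorem \ref{thm2_1}, $V$ is a free $\Z/q\Z$-module on the $u_s$, and
\begin{equation}\label{eq3_1}
W=\bigoplus_{\{s,t\}}\langle[u_s,u_t]\rangle\,,\qquad \ord[u_s,u_t]=\gcd(h_{s,t},q)\,,
\end{equation}
where $\ord$ denotes the order of an element.
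All bases of $V$ are ordered, and we call a basis \emph{standard} if it is an ordering of $\{u_s\mid s\in S\}$.

We order the set $P=\{(i,j)\mid 1\le i<j\le n\}$ lexicographically.
The \emph{word} of a basis $a=(a_1,\dots,a_n)$ of $V$ is the sequence of positive integers
\[
w(a)=\big(\ord[a_i,a_j]\big)_{(i,j)\in P}\,.
\]
Words are also compared lexicographically, that is, at the first place where they differ.

\begin{lem}\label{lem3_3}
For every basis $a$ of $V$ there are a standard basis $e=(e_1,\dots,e_n)$ and vectors $b_1,\dots,b_n\in V$ such that, for all $i$,
\[
b_i\in\langle a_1,\dots,a_i\rangle\quad\text{and}\quad b_i\in e_i+\langle e_{i+1},\dots,e_n\rangle\,.
\]
\end{lem}

\begin{proof}
This is Gaussian elimination.
We choose $e_i$ and $b_i\in\langle a_1,\dots,a_i\rangle$ inductively, so that $b_i$ has coordinate $1$ on $e_i$ and coordinate $0$ on $e_1,\dots,e_{i-1}$.
At step $i$, subtract from $a_i$ multiples of $b_1,\dots,b_{i-1}$, in that order, to clear its coordinates on $e_1,\dots,e_{i-1}$.
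The result lies in $a_i+\langle a_1,\dots,a_{i-1}\rangle$, hence not in $pV$.
So its coordinate on some $u_s$ is a unit of $\Z/q\Z$.
Set $e_i=u_s$, which differs from $e_1,\dots,e_{i-1}$, and divide by that unit to get $b_i$.
\end{proof}

\begin{lem}\label{lem3_4}
For every basis $a$ of $V$ there is a standard basis $e$ with $w(e)\le w(a)$.
\end{lem}

\begin{proof}
Take $e$ and $b_1,\dots,b_n$ from Lemma \ref{lem3_3}, and let $(i,j)\in P$.
Expanding $[b_i,b_j]$ in the two bases gives, with $(k,\ell)$ ranging over $P$,
\begin{align}
[b_i,b_j]&\in\big\langle[a_k,a_\ell]\mid(k,\ell)\le(i,j)\big\rangle\,,\label{eq3_2}\\
[b_i,b_j]&\in[e_i,e_j]+\big\langle[e_k,e_\ell]\mid(k,\ell)>(i,j)\big\rangle\,.\label{eq3_3}
\end{align}
Indeed, in each term of the first expansion the smaller index is at most $i$ and the larger is at most $j$.
In each term of the second the smaller index is at least $i$ and the larger is at least $j$, and only the leading term $[e_i,e_j]$ has equality in both.

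Suppose that $w(e)\ne w(a)$, and let $I$ be the initial segment of $P$ that ends at the first place where they differ.
Set
\[
D=\big\langle[a_i,a_j]\mid(i,j)\in I\big\rangle\,,\qquad W_I=\bigoplus_{(i,j)\in I}\langle[e_i,e_j]\rangle\,,
\]
and let $\pi:W\to W_I$ be the projection given by \eqref{eq3_1}.
By \eqref{eq3_2}, $D$ contains $[b_i,b_j]$ for all $(i,j)\in I$.
By \eqref{eq3_3} and descending induction on $(i,j)\in I$, it follows that $\pi(D)$ contains $[e_i,e_j]$ for all $(i,j)\in I$.
Thus $\pi(D)=W_I$, and
\[
\prod_{(i,j)\in I}\ord[e_i,e_j]=|W_I|\le|D|\le\prod_{(i,j)\in I}\ord[a_i,a_j]\,.
\]
The two products have the same factors except for the last one.
Cancelling the common factors gives $w(e)<w(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3_1}]
Take for $q$ a power of $p$ larger than all finite entries of $M$ and $N$.
Let $\mu(M)$ be the least of the words $w(a)$, where $a$ runs over the finitely many bases of $V$, and define $\mu(N)$ likewise.
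The definition involves only the bilinear map $L_1\times L_1\to L_2$, so $M$ and $N$ have the same size and $\mu(M)=\mu(N)$.

By Lemma \ref{lem3_4}, $\mu(M)$ is the word of a standard basis $(u_{s_1},\dots,u_{s_n})$.
By \eqref{eq3_1}, its letter at $(i,j)$ is $q$ if $m_{s_i,s_j}=\infty$, and is $p^{\nu_p(h_{s_i,s_j})}<q$ otherwise.
So, after replacing each letter $q$ with $\infty$ and doubling the others, $\mu(M)$ lists the entries of $M_p$ above the diagonal, for a suitable ordering of the indices.
The same is true of $\mu(N)$ and $N_p$.
Hence $M_p\simeq N_p$.
\end{proof}

\section{A partial converse and an example}\label{sec4}

When all entries are finite, the Lie algebra carries no information beyond that given by Theorem \ref{thm3_1}.

\begin{prop}\label{prop4_1}
Let $M$ and $N$ be even Coxeter matrices without infinite entries.
If $M_p\simeq N_p$ for every prime $p$, then $L[M]\simeq L[N]$.
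\end{prop}

\begin{proof}
Index both matrices by $\{1,\dots,n\}$, and let $\Lambda=\bigwedge^2\Z^n$.
By Theorem \ref{thm2_1}, $L[M]=\Z^n\oplus\Lambda/R_M$, where $R_M$ is generated by the $h_{s,t}\,u_s\wedge u_t$, and similarly for $N$.
Let $Q$ be a common multiple of all entries of $M$ and $N$, and write $q_p=p^{\nu_p(Q)}$.
Then $R_M=\bigcap_{p\mid Q}(R_M+q_p\Lambda)$, and similarly for $R_N$.

For each $p$ dividing $Q$, an isomorphism $M_p\to N_p$ gives a permutation matrix $F_p$ which carries $R_M+q_p\Lambda$ onto $R_N+q_p\Lambda$.
After changing the sign of a column if necessary, we have $\det F_p=1$.
The reduction map $\SL_n(\Z)\to\SL_n(\Z/Q\Z)$ is surjective (see Shimura \cite[Lemma 1.38]{Shimura}).
So, by the Chinese remainder theorem, some $F\in\SL_n(\Z)$ is congruent to $F_p$ modulo $q_p$ for every $p$ dividing $Q$.
Then $F$ carries $R_M$ onto $R_N$, and it induces the required isomorphism.
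\end{proof}

For instance, the two matrices of \cite[Section 6]{BP} have $(m_{1,2},m_{1,3},m_{2,3})$ equal to $(6,2,10)$ and $(2,2,30)$.
Up to isomorphism, both have $3$-part $(2,2,6)$, $5$-part $(2,2,10)$, and $p$-part $(2,2,2)$ for every other prime $p$.
Proposition \ref{prop4_1} thus recovers the isomorphism of their Lie algebras found in \cite{BP}.
Since the matrices themselves are not isomorphic, the bijection in Theorem \ref{thm3_1} cannot in general be chosen independently of $p$.

\begin{thebibliography}{99}

\bibitem{BL}
L. Babai, E. M. Luks,
\emph{Canonical labeling of graphs},
Proc. 15th ACM Symposium on Theory of Computing (1983), 171--183.

\bibitem{BP}
R. Blasco-Garc\'ia, L. Paris,
\emph{On the isomorphism problem for even Artin groups},
arXiv preprint, September 2019.

\bibitem{Droms}
C. Droms,
\emph{Isomorphisms of graph groups},
Proc. Amer. Math. Soc. 100 (1987), 407--408.

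\bibitem{ELM}
M. Escart\'in Ferrer, G. Leoni, C. Mart\'inez P\'erez,
\emph{Cohomology rings and $p$-local behavior of even Artin groups},
arXiv:2606.30558.

\bibitem{FKKL}
R. Flores, D. Kahrobaei, T. Koberda, C. Le Coz,
\emph{Right-angled Artin groups and the cohomology basis graph},
arXiv:2309.05495.

\bibitem{HQ}
X. He, Y. Qiao,
\emph{On the Baer--Lov\'asz--Tutte construction of groups from graphs: isomorphism types and homomorphism notions},
arXiv:2003.07200.

\bibitem{Kalai}
G. Kalai,
\emph{Algebraic shifting},
in: Computational commutative algebra and combinatorics, Adv. Stud. Pure Math. 33 (2002), 121--163.

\bibitem{KMNR}
K. H. Kim, L. Makar-Limanov, J. Neggers, F. W. Roush,
\emph{Graph algebras},
J. Algebra 64 (1980), 46--51.

\bibitem{MKS}
W. Magnus, A. Karrass, D. Solitar,
\emph{Combinatorial group theory},
Interscience, New York, 1966.

\bibitem{Mainkar}
M. G. Mainkar,
\emph{Graphs and two-step nilpotent Lie algebras},
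Groups Geom. Dyn. 9 (2015), 55--65.

\bibitem{SW}
A. Scott, E. Wilmer,
\emph{Combinatorics in the exterior algebra and the Bollob\'as Two Families Theorem},
arXiv:1907.06019.

\bibitem{Shimura}
G. Shimura,
\emph{Introduction to the arithmetic theory of automorphic functions},
Princeton University Press, 1971.

\end{thebibliography}

\end{document}
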